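\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amsthm,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eval}[1]{\mathsf{Eval}_{#1}}
\newcommand{\rc}[1]{r_{\!\angle}({#1})}
\newcommand{\Hc}[1]{H_{\mathrm{cor},#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}

\title{Larger Corner-Free Sets from Random Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
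\maketitle

\begin{abstract}
The corner problem asks for the largest subset of $G\times G$, for an abelian group $G$, with no three points $(x,y),(x+\lambda,y),(x,y+\lambda)$ where $\lambda\neq0$. It governs the Number On the Forehead (NOF) complexity of deciding whether three elements of $G$ sum to zero, known as the Eval problem. The best constructions over $\FF_2^n$ and $\FF_3^n$ have come from computer searches for combinatorial degenerations, begun by Christandl, Fawzi, Ta and Zuiddam (ITCS~2022) and continued by Romera-Paredes et al.\ (Nature~2024).

We introduce a \emph{lifting method}, which builds corner-free sets over $G$ from configurations in $\Z^d$ that cover $G$ many times. We apply it to the Euclidean ball, which Hunter (2025) used for the triangle removal lemma. For every fixed $m$ this gives a corner-free subset of $\Z_m^n\times\Z_m^n$ of density $\Omega((\sqrt3/2)^n/\sqrt n)$. The lower bound on the Shannon capacity of the corner hypergraph thus rises from $3.421$ to $2\sqrt3>3.464$ over $\FF_2$, and from $7.280$ to $9\sqrt3/2>7.794$ over $\FF_3$. In both cases the Eval problem has NOF complexity at most $0.208n+\bigO(\log n)$.

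The same theorem gives corner-free subsets of $[N]\times[N]$ of size $N^2\,2^{-1.289\sqrt{\log_2N}}$ for large $N$, improving the constant $1.822$ of Green (2021). It also shows that, for every prime $p\geq13$, corner-free sets over $\FF_p^n$ can be exponentially denser than any progression-free subset of $\FF_p^n$. Finally, we show that no other body can replace the ball to improve the constant $\sqrt3/2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the construction of large corner-free sets, over finite fields and over the integers. Such sets are the combinatorial form of efficient protocols in the number on the forehead (NOF) model of Chandra, Furst and Lipton~\cite{CFL83}. Recent progress has followed two lines. Over small finite fields it has come from the combinatorial degeneration method of Christandl, Fawzi, Ta and Zuiddam~\cite{CFTZ22}. Over the integers it has come from refinements of Behrend's construction~\cite{Beh46} by Linial and Shraibman~\cite{LS21}, Green~\cite{Gre21} and Hunter~\cite{Hun22}. We prove a single theorem that improves the bounds of both lines. All logarithms written $\log$ are to base~$2$.

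\subsubsection*{NOF complexity of the Eval problem}
Let $G$ be a finite abelian group. In the problem $\eval{G}$ there are three players and inputs $x_1,x_2,x_3\in G$. Player~$i$ sees the two inputs other than $x_i$, and the players must decide whether $x_1+x_2+x_3=0$. We write $\D_3(\eval{G})$ for the number of bits that the best deterministic protocol broadcasts in the worst case. With shared randomness a constant number of bits suffices, so the problem is a basic test of the power of randomness in this model.

\subsubsection*{The corner problem}
A \emph{corner} over $G$ is a triple of points $(x,y),(x+\lambda,y),(x,y+\lambda)$ in $G\times G$ with $\lambda\neq0$. A set containing no corner is \emph{corner-free}, and $\rc{G}$ is the largest size of a corner-free subset of $G\times G$. Likewise $\rc{[N]}$ is the largest size of a subset of $\{1,\dots,N\}^2$ containing no corner over~$\Z$. The quantities $\D_3(\eval G)$ and $\log(|G|^2/\rc G)$ differ by at most $\log\log|G|+\bigO(1)$ \cite{CFL83,BGG06,LPS19}.

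\subsubsection*{Shannon capacity of the corner hypergraph}
The corners over $G$ are the edges of a directed $3$-uniform hypergraph $\Hc G$ on $G\times G$. Independent sets in its $n$-th strong power are the corner-free sets over $G^n$, so its \emph{Shannon capacity} is
\[
\Theta(\Hc G)=\lim_{n\to\infty}\rc{G^n}^{1/n}\leq|G|^2 .
\]
Following~\cite{CFTZ22}, we state our bounds for $G^n$ in three forms: as a protocol, as a corner-free set, and as a capacity.

\subsection{How large is the capacity of the corner hypergraph?}

\begin{problem}\label{prob:main}
Determine $\Theta(\Hc G)$, in particular for $G=\FF_2$ and $G=\FF_3$. Is it less than $|G|^2$? Equivalently, is $\D_3(\eval{G^n})=\Omega(n)$?
\end{problem}

The strongest upper bound, due to Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS25}, has the form $\rc G\leq|G|^2\exp(-(\log|G|)^{\Omega(1)})$. It does not separate the capacity from $|G|^2$.

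On the side of constructions, the bound $\Theta(\Hc{\FF_2})\geq\sqrt8$ follows from \cite{ACFN15,LPS19}. The main theorems of~\cite{CFTZ22} give $\Theta(\Hc{\FF_2})\geq\sqrt[3]{39}$ and $\Theta(\Hc{\FF_3})\geq7$, by means of combinatorial degenerations found with integer programming. The same paper shows $\Theta(\Hc G)\geq|G|^{3/2}$ for every $G$. Romera-Paredes et al.~\cite[Supplementary Section~B.2]{RP24} found larger degenerations by program search, which give $\sqrt[4]{137}$ and $\sqrt{53}$. To our knowledge these are the best bounds to date. For a large cyclic group $\Z_m$, the constructions of Green~\cite{Gre21} and Hunter~\cite{Hun22} yield about $\frac34m^2$.

\subsection{Lower bounds for the corner problem from random lifts}

We improve all of these lower bounds (see Table~\ref{tab:bounds}). Throughout, let
\[
\gamma\coloneqq\log\frac{2}{\sqrt3}=\frac12\log\frac43=0.2075\ldots
\]

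\begin{theorem}[Cor.~\ref{cor:powers}]\label{th:F2}
Over $\FF_2^n$ the following bounds hold:
\begin{itemize}
\item $\D_3(\eval{\FF_2^n})\leq0.208n+\bigO(\log n)$
\item $\rc{\FF_2^n}=\Omega\bigl((2\sqrt3)^n/\sqrt n\bigr)$
\item $\Theta(\Hc{\FF_2})\geq2\sqrt3>3.464$.
\end{itemize}
\end{theorem}

\begin{theorem}[Cor.~\ref{cor:powers}]\label{th:F3}
Over $\FF_3^n$ the following bounds hold:
\begin{itemize}
\item $\D_3(\eval{\FF_3^n})\leq0.208n+\bigO(\log n)$
\item $\rc{\FF_3^n}=\Omega\bigl((9\sqrt3/2)^n/\sqrt n\bigr)$
\item $\Theta(\Hc{\FF_3})\geq9\sqrt3/2>7.794$.
\end{itemize}
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
lower bound on & \cite{CFTZ22} & best previous & this paper\\
\midrule
$\Theta(\Hc{\FF_2})$ & $3.391$ & $3.421$ \cite{RP24} & $3.464$\\
$\Theta(\Hc{\FF_3})$ & $7$ & $7.280$ \cite{RP24} & $7.794$\\
$\Theta(\Hc{\Z_m})$, $m$ large & $m^{3/2}$ & $0.75\,m^2$ \cite{Gre21,Hun22} & $0.866\,m^2$\\
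\bottomrule
\end{tabular}
\caption{Lower bounds on the Shannon capacity of corner hypergraphs.}
\label{tab:bounds}
\end{table}

Both theorems are instances of a bound that sees only the order of the group and its number of generators.

\begin{theorem}[Thm.~\ref{thm:ball}]\label{th:general}
If $d\geq3$ and $G$ is a finite abelian group that can be generated by $d$ elements, then
\[
\rc G\;\geq\;10^{-6}\,\frac{\sqrt d}{d+|G|^{2/d}}\Bigl(\frac{\sqrt3}{2}\Bigr)^{d}\,|G|^2 .
\]
\end{theorem}

We now describe the ideas in the proof and where they come from. Over $\Z^d$, corners are easy to avoid. The map $(a,b)\mapsto a-b$ sends a corner to a three-term progression, and Behrend's observation that a sphere contains no such progression shows that it suffices to fix $\norm{a-b}$. To use this over $G$, one represents group elements by vectors in $\Z^d$ and keeps only the pairs whose sum involves no carry. This is Green's construction~\cite{Gre21}, which grew out of the protocol of Linial and Shraibman~\cite{LS21}. The representatives form a cube, and the probability of having no carry is about $(3/4)^d$.

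Hunter~\cite{Hun25} noticed that a ball is much closer to being closed under addition than a cube is. For the ball the corresponding probability is $(\sqrt3/2)^d$, up to polynomial factors, and he used this to improve the lower bound for the triangle removal lemma. The idea of using a ball, and the constant $\sqrt3/2$, are his. As he points out, however, his construction gives no new bound for the corner problem. A ball is not a set of representatives for $G$, and placing it inside a cube of representatives wastes a factor exponential in~$d$.

Our contribution is a way to make the ball serve as a set of representatives, at the cost of only a constant factor. Fix a surjective homomorphism $\varphi\colon\Z^d\to G$ and take a ball so large that it covers every element of $G$ about the same number $w$ of times. We then thin it out at a rate of order $1/w$, so that most of the remaining vectors are the only remaining lift of their image. This must be done for each of $a$, $b$ and $a+b$. Three independent thinnings would keep a $w^{-3}$ fraction of the pairs $(a,b)$, which is too few. We thin with a random \emph{additive} hash function. Then $a+b$ is kept whenever $a$ and $b$ are, a $w^{-2}$ fraction of the pairs remains, and $w$ cancels from the final count. We call the resulting statement the \emph{lifting method} (Theorem~\ref{thm:lifting}).

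Random additive hashing is itself a classical tool. Coppersmith and Winograd~\cite{CW90} use it to remove collisions, and it underlies averaging proofs of the Minkowski--Hlawka theorem~\cite{Loe97}. We also use a thin shell in place of a sphere, as Elkin~\cite{Elk11}, Green and Wolf~\cite{GW10} and Hunter~\cite{Hun22} do, with the hash removing the short differences that a shell allows. No computer search is involved. In contrast with those of~\cite{CFTZ22}, our sets are not explicit.

\subsection{Lower bounds over the integers, and a separation from progressions}

A cyclic group can be generated by $d$ elements for every $d$, so in that case we are free to optimize $d$ in Theorem~\ref{th:general}.

\begin{theorem}[Cor.~\ref{cor:integers}]\label{th:integers}
Let $c=2\sqrt{\log(4/3)}=1.288\ldots$ Then
\[
\rc{[N]}=\Omega\bigl((\log N)^{1/4}\,N^2\,2^{-c\sqrt{\log N}}\bigr).
\]
\end{theorem}

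Behrend's construction gives the constant $2.828\ldots$ in the exponent. Linial and Shraibman~\cite{LS21} lowered it to $2.402\ldots$, and Green~\cite{Gre21} to $2\sqrt{2\log(4/3)}=1.822\ldots$ Hunter~\cite{Hun22} then improved the lower-order factor. Theorem~\ref{th:integers} divides Green's constant by $\sqrt2$, and so matches the constant that Hunter~\cite{Hun25} obtained for graphs in which every edge lies in exactly one triangle. It also gives a better protocol for the Exactly-$N$ problem.

Let $r_3(\FF_p^n)$ be the largest size of a subset of $\FF_p^n$ with no three-term arithmetic progression. If $A$ is such a set, then $\{(x,y):x-y\in A\}$ is corner-free, so $\rc{\FF_p^n}\geq p^n\,r_3(\FF_p^n)$ for odd $p$. Our sets are dense enough to show that this standard reduction can lose an exponential factor.

\begin{theorem}[Cor.~\ref{cor:separation}]
If $p\geq13$ is prime and $n$ is large enough in terms of $p$, then $\rc{\FF_p^n}\geq1.002^n\,p^n\,r_3(\FF_p^n)$.
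\end{theorem}

\subsection{Limitations of the method}

One may ask whether some other shape does better than the ball. Theorem~\ref{thm:limit} shows that it does not, even if we allow three different shapes for $a$, $b$ and $a+b$. The reason is that $(\sqrt3/2)^d$ is the sharp constant in Young's convolution inequality. This is a limitation of the construction only. It gives no upper bound on the capacity, and Problem~\ref{prob:main} remains open.

\section{Lower bounds from the lifting method}

We first recall how a corner-free set gives a protocol. We then prove the lifting theorem, apply it to a ball, and derive the bounds stated in the introduction.

\subsection{Corner-free sets and number on the forehead communication}

The following lemma is standard~\cite{CFL83,BGG06,LPS19}. We include the short proof.

\begin{lemma}\label{lem:protocol}
For every nontrivial finite abelian group $G$,
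\[
\D_3(\eval G)\leq\log\bigl(|G|^2/\rc G\bigr)+\log\log|G|+\bigO(1).
\]
\end{lemma}

\begin{proof}
Let $S$ be a corner-free set of density $\alpha=\rc G/|G|^2$, and take $M=\lfloor2\alpha^{-1}\ln|G|\rfloor+1$ independent random translates of $S$. The expected number of uncovered points of $G\times G$ is at most $|G|^2e^{-\alpha M}<1$. Hence $G\times G$ has a coloring with $M$ colors in which no corner is monochromatic.

Put $\lambda=-(x_1+x_2+x_3)$. Player~3 announces the color of $(x_1,x_2)$. Player~1 knows the point $(x_1+\lambda,x_2)$ and player~2 knows the point $(x_1,x_2+\lambda)$. Each of them says whether that point has the announced color. Both say yes if and only if $\lambda=0$. The protocol uses $\lceil\log M\rceil+2$ bits.
\end{proof}

\subsection{Lifting method}

\begin{definition}
Let $T\subseteq\Z^d\times\Z^d$ be finite. Its three \emph{projections} are
\[
T_1=\{a:(a,b)\in T\},\qquad T_2=\{b:(a,b)\in T\},\qquad T_3=\{a+b:(a,b)\in T\}.
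\]
Its set of \emph{corner differences} is
\[
L(T)=\{\ell\in\Z^d\setminus\{0\}:(a,b),(a+\ell,b),(a,b+\ell)\in T\text{ for some }a,b\}.
\]
\end{definition}

\begin{theorem}[Lifting method]\label{thm:lifting}
Let $G$ be a finite abelian group, let $\varphi\colon\Z^d\to G$ be a homomorphism, and let $T\subseteq\Z^d\times\Z^d$ be finite. Suppose that $w\geq1$ satisfies
\begin{enumerate}
\item[(i)] $|T_i\cap\varphi^{-1}(g)|\leq w$ for all $g\in G$ and $i\in\{1,2,3\}$, and
\item[(ii)] $|L(T)|\leq w$.
\end{enumerate}
Then $\rc G\geq2^{-11}\,|T|/w^2$.
\end{theorem}

\begin{proof}
Let $\varepsilon=1/(32w)$. Choose $\theta_1,\dots,\theta_d,s_1,s_2\in\R/\Z$ independently and uniformly, and define the homomorphism
\[
h\colon\Z^d\to\R/\Z,\qquad h(v)=v_1\theta_1+\dots+v_d\theta_d .
\]
Call a vector $v$ \emph{marked} if $h(v)$ lies in the arc $(-2\varepsilon,2\varepsilon)$. For fixed $v\neq0$ the value $h(v)$ is uniform, so $v$ is marked with probability $4\varepsilon$. Call a pair $(a,b)\in T$ \emph{selected} if $h(a)+s_1$ and $h(b)+s_2$ both lie in the arc $[0,\varepsilon)$. Since $h$ is additive, any two selected pairs $(a,b)$ and $(a',b')$ have the property that
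\begin{equation}\label{eq:marked}
a'-a,\qquad b'-b,\qquad(a'+b')-(a+b)\qquad\text{are all marked.}
\end{equation}

For $(a,b)\in T$ define the set
\[
V(a,b)=L(T)\cup\bigl\{v\in\ker\varphi\setminus\{0\}:a+v\in T_1\text{ or }b+v\in T_2\text{ or }a+b+v\in T_3\bigr\}.
\]
It does not depend on the random choices and does not contain $0$. By (i) and (ii) it has at most $4w$ elements. Call $(a,b)$ \emph{good} if it is selected and no element of $V(a,b)$ is marked.

Fix $(a,b)\in T$. The event that no element of $V(a,b)$ is marked depends only on $\theta_1,\dots,\theta_d$. By the union bound it has probability at least $1-4w\cdot4\varepsilon=1/2$. For every value of $\theta_1,\dots,\theta_d$, the pair is selected with probability exactly $\varepsilon^2$ over the choice of $s_1,s_2$. So the pair is good with probability at least $\varepsilon^2/2=2^{-11}/w^2$. We fix an outcome with at least $2^{-11}|T|/w^2$ good pairs, and let
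\[
S=\{(\varphi(a),\varphi(b)):(a,b)\text{ is good}\}\subseteq G\times G .
\]

Any two good pairs $(a,b)$ and $(a',b')$ satisfy
\begin{equation}\label{eq:unique}
\begin{aligned}
\varphi(a)=\varphi(a')&\implies a=a',\\
\varphi(b)=\varphi(b')&\implies b=b',\\
\varphi(a+b)=\varphi(a'+b')&\implies a+b=a'+b'.
\end{aligned}
\end{equation}
Indeed, if one of these implications failed, the corresponding difference would belong to $V(a,b)$, and it would be marked by~\eqref{eq:marked}. By the first two implications, every point of $S$ is the image of exactly one good pair. Thus $|S|\geq2^{-11}|T|/w^2$.

It remains to show that $S$ is corner-free. Suppose that $(x,y),(x+\lambda,y),(x,y+\lambda)\in S$ with $\lambda\neq0$. By the first two implications in~\eqref{eq:unique}, the good pairs above these points have the form $(a,b)$, $(a',b)$ and $(a,b')$. We have $\varphi(a'+b)=x+y+\lambda=\varphi(a+b')$, so the third implication gives $a'+b=a+b'$. Put $\ell=a'-a=b'-b$. Then $\ell\neq0$ because $\varphi(\ell)=\lambda$, and hence $\ell\in L(T)\subseteq V(a,b)$. But $\ell$ is marked by~\eqref{eq:marked}. This contradicts the assumption that $(a,b)$ is good.
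\end{proof}

\begin{example}
Let $\varphi\colon\Z^d\to\Z_m^d$ be reduction modulo $m$. Let $T$ consist of the pairs $a,b\in\{0,\dots,m-1\}^d$ that have a prescribed value of $\norm{a-b}^2$ and satisfy $m/2\leq a_i+b_i<3m/2$ for all $i$. This is Green's configuration~\cite{Gre21}. Here $\varphi$ is injective on each projection and $L(T)$ is empty, so we may take $w=1$, and no thinning is needed. Our improvement comes from the opposite extreme $w\to\infty$, where the shape of $T$ is no longer tied to the group.
\end{example}

\subsection{Lifting a ball}

We write $\norm\cdot$ for the Euclidean norm and $\omega_d$ for the volume of the unit ball in $\R^d$. Define
\[
K=\Bigl\{(a,b)\in\R^d\times\R^d:\norm a^2,\ \norm b^2,\ \norm{a+b}^2\in\bigl[1-\tfrac1d,\,1\bigr]\Bigr\}.
\]
The next lemma is a form of the estimate for the ball in~\cite{Hun25}, restricted to a thin shell and with the polynomial factor made explicit.

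\begin{lemma}\label{lem:volume}
For $d\geq3$ we have $\displaystyle\frac{\vol(K)}{\omega_d^2}\geq\frac1{60\sqrt d}\Bigl(\frac{\sqrt3}2\Bigr)^d$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be independent uniform points of the unit ball, so that the left-hand side equals $\Pr[(a,b)\in K]$. Let $p=\norm a^2$ and $q=\norm b^2$, and let $t$ be the cosine of the angle between $a$ and $b$. These three variables are independent, with densities $\frac d2p^{d/2-1}$, $\frac d2q^{d/2-1}$ and $\kappa(1-t^2)^{(d-3)/2}$, where
\[
\frac1\kappa=\int_{-1}^1(1-t^2)^{(d-3)/2}\,dt\leq\frac4{\sqrt d}.
\]
To see the last inequality, note that the integral is at most $2$, which suffices for $d=3,4$. For $d\geq5$ it is at most $\int_\R e^{-(d-3)t^2/2}\,dt=\sqrt{2\pi/(d-3)}\leq\sqrt{5\pi/d}$, and $5\pi<16$.

Replace $t$ by the variable $s=\norm{a+b}^2=p+q+2t\sqrt{pq}$, and put
\[
\Delta(p,q,s)=pq(1-t^2)=\tfrac14\bigl(2pq+2qs+2sp-p^2-q^2-s^2\bigr).
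\]
On the region where $0<p,q\leq1$ and $\Delta>0$, the joint density of $(p,q,s)$ is
\[
\frac{d^2}4(pq)^{d/2-1}\,\kappa\,(1-t^2)^{(d-3)/2}\cdot\frac1{2\sqrt{pq}}=\frac{d^2\kappa}8\,\Delta(p,q,s)^{(d-3)/2}.
\]
On the cube $[1-1/d,1]^3$ we have $\partial\Delta/\partial p=(q+s-p)/2>0$, since $d\geq3$. By symmetry $\Delta$ is increasing in all three variables there, so $\Delta\geq\frac34(1-1/d)^2$ on the cube. The cube has volume $d^{-3}$, and $(1-1/d)^{d-3}\geq1/e$. Therefore
\[
\Pr[(a,b)\in K]\geq\frac1{d^3}\cdot\frac{d^2}8\cdot\frac{\sqrt d}4\cdot\Bigl(\frac34\Bigr)^{(d-3)/2}\cdot\frac1e
=\frac{(4/3)^{3/2}}{32e\sqrt d}\Bigl(\frac{\sqrt3}2\Bigr)^d .
\]
The claim follows from $32e\,(3/4)^{3/2}<60$.
\end{proof}

\begin{theorem}\label{thm:ball}
If $d\geq3$ and $G$ is a finite abelian group that can be generated by $d$ elements, then
\[
\rc G\;\geq\;10^{-6}\,\frac{\sqrt d}{d+|G|^{2/d}}\Bigl(\frac{\sqrt3}{2}\Bigr)^{d}\,|G|^2 .
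\]
\end{theorem}

\begin{proof}
Fix a surjective homomorphism $\varphi\colon\Z^d\to G$. Its kernel is a lattice of determinant $|G|$. Let $R$ be a large real number and put $\delta=R\,|G|^{-1/d}$. In this proof $o(1)$ refers to the limit $R\to\infty$, with $d$, $G$ and $\varphi$ fixed. We use the elementary fact that if $X\subseteq\R^k$ is bounded and Jordan measurable, then a fixed coset of a full-rank lattice $\Lambda$ has $(\vol(X)/\det\Lambda+o(1))R^k$ points in the dilate $RX$.

We begin by choosing $T$. The dilate $RK$ contains $(1+o(1))\vol(K)R^{2d}$ integer pairs $(a,b)$. For each of them,
\[
\norm{a-b}^2=2\norm a^2+2\norm b^2-\norm{a+b}^2\in\Bigl[\bigl(3-\tfrac4d\bigr)R^2,\ \bigl(3+\tfrac1d\bigr)R^2\Bigr].
\]
This interval can be covered by $J$ half-open intervals of length $\delta^2$, where
\[
J\leq1+\frac{5R^2}{d\,\delta^2}\leq\frac{5\,(d+|G|^{2/d})}{d}.
\]
Choose the one, say $I$, that contains $\norm{a-b}^2$ for the most pairs, and let
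\[
T=\bigl\{(a,b)\in RK\cap(\Z^d\times\Z^d):\norm{a-b}^2\in I\bigr\}.
\]
Then
\begin{equation}\label{eq:sizeT}
|T|\geq(1-o(1))\,\frac{d\,\vol(K)\,R^{2d}}{5\,(d+|G|^{2/d})}.
\end{equation}

Next we check the two conditions of Theorem~\ref{thm:lifting}. The projections $T_1,T_2,T_3$ all lie in the ball of radius $R$. Each of the finitely many fibers of $\varphi$ is a coset of $\ker\varphi$, so it has $(1+o(1))\,\omega_dR^d/|G|$ points in that ball.

Now let $\ell\in L(T)$, say $(a,b),(a+\ell,b),(a,b+\ell)\in T$, and put $u=a-b$. The three numbers $\norm u^2$, $\norm{u+\ell}^2$ and $\norm{u-\ell}^2$ lie in $I$, so
\[
2\norm\ell^2=\bigl(\norm{u+\ell}^2-\norm u^2\bigr)+\bigl(\norm{u-\ell}^2-\norm u^2\bigr)<2\delta^2 .
\]
Thus $L(T)$ lies in the ball of radius $\delta$, which contains $(1+o(1))\,\omega_d\delta^d=(1+o(1))\,\omega_dR^d/|G|$ integer points.

Hence (i) and (ii) hold with $w=(1+o(1))\,\omega_dR^d/|G|$. Theorem~\ref{thm:lifting} and~\eqref{eq:sizeT} give
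\[
\rc G\geq\frac{1-o(1)}{5\cdot2^{11}}\cdot\frac{d}{d+|G|^{2/d}}\cdot\frac{\vol(K)}{\omega_d^2}\cdot|G|^2 .
\]
The left-hand side does not depend on $R$, so we may let $R\to\infty$. We finish by applying Lemma~\ref{lem:volume} and noting that $5\cdot2^{11}\cdot60<10^6$.
\end{proof}

\subsection{Powers of a fixed group}

\begin{corollary}\label{cor:powers}
Let $G$ be a nontrivial finite abelian group generated by $k$ elements. Then, with implied constants depending only on $G$ and $k$,
\begin{itemize}
\item $\D_3(\eval{G^n})\leq\gamma kn+\frac32\log n+\bigO(1)$
\item $\rc{G^n}=\Omega\bigl((\sqrt3/2)^{kn}\,|G|^{2n}/\sqrt n\bigr)$
\item $\Theta(\Hc G)\geq(\sqrt3/2)^k\,|G|^2$.
\end{itemize}
In particular, $\Theta(\Hc{\Z_m})\geq\frac{\sqrt3}2m^2$ for every $m\geq2$, and $\Theta(\Hc G)\geq|G|^{2-\gamma}\geq|G|^{1.792}$ for every~$G$.
\end{corollary}

\begin{proof}
The group $G^n$ is generated by $d=kn$ elements, and $|G^n|^{2/d}=|G|^{2/k}$ does not depend on~$n$. So Theorem~\ref{thm:ball} gives the second item. The third follows by taking $n$-th roots, and the first follows from Lemma~\ref{lem:protocol}. For the final statement, take $k$ as small as possible. Then $|G|\geq2^k$, so $(\sqrt3/2)^k=2^{-\gamma k}\geq|G|^{-\gamma}$.
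\end{proof}

Theorems~\ref{th:F2} and~\ref{th:F3} are the cases $G=\FF_2$ and $G=\FF_3$, with $k=1$.

\subsection{The integer grid}

In the \emph{Exactly-$N$} problem, three players in the NOF model must decide whether their inputs $x_1,x_2,x_3\in[N]$ sum to $N$.

\begin{corollary}\label{cor:integers}
Let $c=2\sqrt{\log(4/3)}$. For $N\geq2$,
\[
\rc{[N]}\geq\rc{\Z_N}=\Omega\bigl((\log N)^{1/4}\,N^2\,2^{-c\sqrt{\log N}}\bigr).
\]
Moreover, Exactly-$N$ has a deterministic protocol that uses $c\sqrt{\log N}+\bigO(\log\log N)$ bits.
\end{corollary}

\begin{proof}
A corner in $[N]^2$ has $0<|\lambda|<N$, so it remains a corner modulo $N$. This proves the first inequality.

Let $E=\sqrt{2\gamma\log N}=\frac c2\sqrt{\log N}$ and $d=\lceil E/\gamma\rceil$. Since $N\geq2$, we have $d\geq3$. This choice gives
\[
\Bigl(\frac{\sqrt3}2\Bigr)^d=2^{-\gamma d}\geq2^{-E-\gamma},\qquad
N^{2/d}\leq2^{(2\gamma\log N)/E}=2^E,\qquad d=\bigO(2^E).
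\]
Theorem~\ref{thm:ball} therefore yields $\rc{\Z_N}=\Omega(\sqrt d\,2^{-2E}N^2)$, which is the stated bound.

For the protocol, observe that $|x_1+x_2+x_3-N|\leq2N$. So the inputs sum to $N$ exactly when $x_1$, $x_2$ and $x_3-N$ sum to zero in $\Z_{2N+1}$. Now apply Lemma~\ref{lem:protocol} to that group.
\end{proof}

\subsection{Corner-free sets and three-term arithmetic progressions}

We use the theorem of Ellenberg and Gijswijt~\cite{EG17} in the following form. For an odd prime $p$, the quantity $r_3(\FF_p^n)$ is at most three times the number of vectors in $\{0,\dots,p-1\}^n$ with coordinate sum at most $(p-1)n/3$.

\begin{corollary}\label{cor:separation}
If $p\geq13$ is prime and $n$ is large enough in terms of $p$, then $\rc{\FF_p^n}\geq1.002^n\,p^n\,r_3(\FF_p^n)$.
\end{corollary}

\begin{proof}
For any $0<t<1$, the number of vectors just described is at most $\bigl(t^{-(p-1)/3}\sum_{j=0}^{p-1}t^j\bigr)^n$. Take $t=e^{-2/p}$. Then $1-t=2e^{-1/p}\sinh(1/p)\geq(2/p)\,e^{-1/p}$, so for $p\geq13$,
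\[
t^{-(p-1)/3}\,\frac{1-t^p}{1-t}\leq\frac p2\,(1-e^{-2})\,e^{2/3}\,e^{1/(3p)}<0.864\,p .
\]
Hence $p^n\,r_3(\FF_p^n)\leq3\,(0.864\,p^2)^n$. Corollary~\ref{cor:powers} gives $\rc{\FF_p^n}\geq(0.866\,p^2)^n$ for large $n$, and $0.866/0.864>1.002$.
\end{proof}

\section{Other shapes, and the limitations of lifting them}

The proof of Theorem~\ref{thm:ball} applies the lifting method to the integer points in large dilates of a fixed body. We show that its exponential factor is the best that this scheme can give, even if condition~(ii) is ignored altogether. Hunter~\cite{Hun25} makes the corresponding remark in his setting, using the Riesz rearrangement inequality. We use the sharp Young inequality of Beckner~\cite{Bec75} and of Brascamp and Lieb~\cite{BL76}, which gives the constant directly. It states that nonnegative measurable functions $f_1,f_2,f_3$ on $\R^d$ satisfy
\begin{equation}\label{eq:young}
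\iint f_1(a)\,f_2(b)\,f_3(a+b)\,da\,db\leq\Bigl(\frac{\sqrt3}2\Bigr)^d\norm{f_1}_{3/2}\,\norm{f_2}_{3/2}\,\norm{f_3}_{3/2}.
\end{equation}

\begin{theorem}\label{thm:limit}
Let $\varphi\colon\Z^d\to G$ be a surjective homomorphism onto a finite abelian group, and let $K_1,K_2,K_3\subseteq\R^d$ be bounded Jordan measurable sets of positive volume. Put
\begin{align*}
T^{(R)}&=\{(a,b)\in\Z^d\times\Z^d:a\in RK_1,\ b\in RK_2,\ a+b\in RK_3\},\\
w_R&=\max_{i\in\{1,2,3\}}\ \max_{g\in G}\ |RK_i\cap\varphi^{-1}(g)| .
\end{align*}
Then $\limsup_{R\to\infty}|T^{(R)}|/w_R^2\leq(\sqrt3/2)^d\,|G|^2$.
\end{theorem}

\begin{proof}
Let $V$ be the largest of the three volumes. Then $w_R\geq(1-o(1))VR^d/|G|$. The set of real pairs $(a,b)\in K_1\times K_2$ with $a+b\in K_3$ is Jordan measurable. Applying~\eqref{eq:young} to the three indicator functions shows that its volume is at most $(\sqrt3/2)^dV^2$. Hence $|T^{(R)}|\leq\bigl((\sqrt3/2)^dV^2+o(1)\bigr)R^{2d}$, and the claim follows.
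\end{proof}

A surjection from $\Z^d$ onto $\Z_m^n$ requires $d\geq n$. So no choice of bodies, in any dimension, improves the constant $\frac{\sqrt3}2m^2$ in this way. The theorem does not cover configurations $T$ with finer arithmetic structure, nor combinations of lifting with the combinatorial degenerations of~\cite{CFTZ22}. We do not know whether either of these can give $\Theta(\Hc{\FF_2})>2\sqrt3$.

\end{document}
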